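\documentclass[12pt]{article}
\usepackage{amsmath}
\title{COOPERATIVITY OF THE HEAT CAPACITY ANOMALIES\\
AND A THERMODYNAMIC LIMIT ON THERMOCHROMISM\\
OF CHROMIUM TRIS--ACETYLACETONATE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharp inequalities are derived for the number $n$ of molecules per
independent unit responsible for a heat capacity anomaly. They hold for
any energy spectrum and need data from a finite temperature range only.
They are applied to published data on chromium tris--acetylacetonate
$Cr(AA)_3$, under stated assumptions about the regular heat capacity.
The diffuse anomaly at $110-240$~K requires at least 46 molecules per
unit, and this value is attained. The peaks at 30~K and 60~K require
$n>1400$ and $n>41$. A further inequality limits the thermochromic shift
by the entropy of the anomaly, even across a phase transition. Fragments
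of independent molecules could give the observed 600~cm$^{-1}$ only by
changing the optical transition energy by more than 2290~cm$^{-1}$. On
these assumptions, a small rearrangement inside independent molecules
explains neither the diffuse anomaly nor the shift.
\end{abstract}

\section{Introduction}

Chromium tris--acetylacetonate $Cr(C_5H_7O_2)_3$, or $Cr(AA)_3$, forms
molecular crystals with several unexplained low temperature properties.
Naumov et al.\ \cite{1} found heat capacity peaks near 30~K and 60~K, a
diffuse anomaly at $110-240$~K, and a reversible change of color. They
tentatively connected the 60~K peak with ordering of methyl groups (see
also \cite{2}). They ascribed the diffuse anomaly and the color to
molecular fragments which weakly perturb the crystal field. Later a
superstructure with six inequivalent molecules, and thus 24 molecules per
cell, was found at 110~K, together with weak supercell reflections and
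disorder streaks at 290~K \cite{3}. I know of no quantitative test of the
fragment hypothesis.

The size of a cooperative unit is usually estimated from the van 't Hoff
enthalpy \cite{4}. This presumes two states and a completely recorded
transition, and it is sensitive to the level scheme and the baseline
\cite{5}. Reeb and Wolf \cite{6} proved the sharp bound on the heat
capacity of a system with a given number of states, but that number is
unknown here. The temperature response of an observable can be bounded
through its fluctuations and the heat capacity \cite{7}, but the
fluctuations must then be controlled throughout the anomaly.

Two results are obtained in this work: 1) sharp bounds on the cooperative
unit, for any number of states and a finite temperature range; 2) a bound
on the thermochromic shift which needs control of the fluctuations at one
end of the range only. No new measurements are reported.

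\section{Theoretical}

Boltzmann's constant is set to 1 and $\beta=1/T$. An anomaly is treated as
the equilibrium heat capacity of a subsystem of a crystal of $N$
molecules. Let the subsystem consist of independent units $i$ with
partition functions $Z_i=\int e^{-\beta E}g_i(dE)$. The positive measures
$g_i$ are arbitrary, provided that they do not depend on $T$ and $Z_i$ is
finite. At constant pressure $E$ is the enthalpy. Hindered or tunnelling
rotors, anharmonic oscillators and conformers are all included. So are
levels whose free energy is linear in $T$.

Let $u$ and $c$ be the energy and heat capacity of the subsystem per
molecule, and put $v=T^2c=-du/d\beta$. With $C_i$ the heat capacities of
the units, define
\begin{equation}
n=\max_T\ \frac{N\sum_i C_i^2}{\left(\sum_i C_i\right)^2},
\label{n}
\end{equation}
where the maximum is over the temperature range considered. For identical
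units, $n$ is the number of molecules of the crystal per unit. Independent
molecules in six equally populated classes have $n\le6$, and division into
independent fragments can only lower $n$. Independent cells of the
superstructure have $n=24$.

The starting point is Pearson's inequality between skewness and kurtosis
\cite{8}. For one unit let $X=E-\langle E\rangle$, with variance $V$ and
higher cumulants $\kappa_3,\kappa_4$. Then
$$
0\le\left\langle\left(X^2-\kappa_3X/V-V\right)^2\right\rangle
=\kappa_4+2V^2-\kappa_3^2/V .
$$
With primes denoting $d/d\beta$, one has $V'=-\kappa_3$ and
$V''=\kappa_4$, so that $(\ln V)''\ge-2V$. For $v=N^{-1}\sum V_i$ and the
weights $\pi_i=V_i/\sum V_j$,
$$
(\ln v)''=\sum_i\pi_i(\ln V_i)''+{\rm Var}_\pi\left[(\ln V_i)'\right]
\ge-2\sum_i\pi_iV_i\ge-2nv .
$$
Since $d/du=-v^{-1}d/d\beta$, this means
\begin{equation}
d^2v/du^2\ge-2n .
\label{conv}
\end{equation}
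The bounds below follow by comparing $v(u)$ with parabolas. Comparison of
variance functions is a known method in statistics \cite{9}, but to my
knowledge the bounds (\ref{main}), (\ref{ent}) and (\ref{peak}) are new.

Consider first a diffuse anomaly. Let $q$ and $s$ be the heat and entropy
gained per molecule between $T_1$ and $T_2>T_1$. Suppose that
$c(T_j)\le b_j$ at the two ends, and put $e_j=T_j^2b_j$. If the mean heat
capacity $q/(T_2-T_1)$ exceeds $\sqrt{b_1b_2}$, define $d>0$ by
\begin{equation}
\frac{\sinh d}{d}=\frac{q}{(T_2-T_1)\sqrt{b_1b_2}} .
\label{d}
\end{equation}
{\em Then, whatever the spectra of the units,}
\begin{equation}
n\ge n_0=\frac{2\sqrt{e_1e_2}\,\cosh d-e_1-e_2}{q^2},
\label{main}
\end{equation}
\begin{equation}
s\ge J(q,n)=\frac{q}{T_2}+\int_0^1
\frac{x\,dx}{[(1-x)e_1+xe_2]/q^2+nx(1-x)} .
\label{ent}
\end{equation}
{\em Whenever $n_0>0$, identical two--level units give equality in both.}

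To prove this, let $u_j=u(T_j)$ and let $p(u)$ be the parabola with second
derivative $-2n$ and $p(u_j)=e_j$. By (\ref{conv}), $v-p$ is convex. It is
nonpositive at $u_1$ and $u_2$, so $v\le p$ between them. Parametrize the
parabola by
$$
u=u_*+\frac mn\tanh\theta,\qquad p=\frac{m^2}{n\cosh^2\theta},
$$
and put $L=\theta_2-\theta_1$. Then
$$
\beta_1-\beta_2=\int_{u_1}^{u_2}\frac{du}{v}
\ge\int_{u_1}^{u_2}\frac{du}{p}=\frac Lm .
$$
The addition formulas for the hyperbolic functions give
$$
q=\sqrt{e_1e_2}\,\frac{\sinh L}{m},\qquad
nq^2+e_1+e_2=2\sqrt{e_1e_2}\,\cosh L .
$$
Eliminate $m$ by the first relation, and note that
$(\beta_1-\beta_2)\sqrt{e_1e_2}=(T_2-T_1)\sqrt{b_1b_2}$. The result is
$\sinh L/L\ge\sinh d/d$, so $L\ge d$. The second relation now gives
(\ref{main}). Integration by parts gives
$$
s=\int_{u_1}^{u_2}\beta\,du=\beta_2q+\int_{u_1}^{u_2}\frac{u-u_1}{v}\,du ,
$$
and (\ref{ent}) follows from $v\le p$ with $u=u_1+qx$.

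For equality take $n=n_0$, so that $L=d$ and $m=d/(\beta_1-\beta_2)$. Give
each unit two levels with gap $2m$, weighted so that they are equally
populated at $\beta_*=\beta_2+\theta_2/m$. Then $v=p$ identically, with
$\theta=m(\beta_*-\beta)$. The entropy gained by one such unit is
\begin{equation}
S=\Big[(m\beta_*-\theta)\tanh\theta+\ln\cosh\theta\Big]_{\theta_1}^{\theta_2}.
\label{S}
\end{equation}

For a narrow peak the height is better known than the wings. Let $v_0$ be
the value of $v$ at $\beta_0$, let $m_0=\sqrt{nv_0}$, and let $q(t)$ be the
heat absorbed between $\beta_0+t$ and $\beta_0-t$. {\em Then}
\begin{equation}
q(t)\ge\frac{2v_0}{m_0}\tanh m_0t ,
\label{peak}
\end{equation}
{\em with equality for identical two--level units equally populated at
$\beta_0$.} For $m_0t\gg1$ this becomes $n\ge4v_0/q^2$, the van 't Hoff
value.

Indeed, let $2a$ be the slope of $v(u)$ at $u_0=u(\beta_0)$. By
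(\ref{conv}), $v\ge v_0+2a(u-u_0)-n(u-u_0)^2$. The functions
$y_\pm(t)=|u(\beta_0\mp t)-u_0|$ therefore satisfy
$dy_\pm/dt\ge v_0\pm2ay_\pm-ny_\pm^2$ and $y_\pm(0)=0$. Comparison with the
solutions of the corresponding equations gives
$y_\pm\ge v_0/(\mu\coth\mu t\mp a)$, where $\mu^2=m_0^2+a^2$. With
$f=\mu/\sinh\mu t$,
$$
q(t)=y_++y_-\ge\frac{2v_0\sqrt{\mu^2+f^2}}{m_0^2+f^2}
\ge\frac{2v_0}{\sqrt{m_0^2+f^2}} .
$$
Since $f\le m_0/\sinh m_0t$, (\ref{peak}) follows. For the stated
two--level units $a=0$ and every step is an equality.

The entropy gained in the range $\beta_0\pm\tau$, where $\tau=r\beta_0$
and $r<1$, is at least
$$
\int_0^\tau(\beta_0-t)\,dq(t)=(\beta_0-\tau)q(\tau)+\int_0^\tau q(t)\,dt .
$$
Hence, if $c(T_0)\ge h$,
\begin{equation}
s\ge\frac{2h}{z^2}\left[(1-r)z\tanh rz+\ln\cosh rz\right],
\qquad z=\sqrt{nh}.
\label{peaks}
\end{equation}
Like the right side of (\ref{peak}), this bound increases with the height
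and decreases with $n$.

The color is treated next, and no division into units is needed. Let
$\nu_i$ be the contribution of the subsystem to the optical transition
energy of molecule $i$, with values in an interval of length $w$. Put
$A=\sum\nu_i$. The subsystem moves the centroid of the band by
$\Delta\nu=(\langle A\rangle_1-\langle A\rangle_2)/N$, where the averages
are taken at $T_1$ and $T_2$ and the transition moment is taken as
constant. Let $\gamma_j$ be a number such that
\begin{equation}
\ln\left\langle e^{\lambda(A-\langle A\rangle_j)}\right\rangle_j
\le N\gamma_jw^2\lambda^2/8\quad\hbox{for all real }\lambda ,
\label{gam}
\end{equation}
with $\gamma_j=\infty$ allowed. {\em Then, for arbitrary interactions,}
\begin{equation}
\left(\frac{\Delta\nu}{w}\right)^2\le
\frac{s\,(T_2-T_1)}{2\,(T_1/\gamma_1+T_2/\gamma_2)} .
\label{col}
\end{equation}

The relative entropies of the two Gibbs states are
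$D_{12}=N(s-\beta_2q)$ and $D_{21}=N(\beta_1q-s)$. Therefore
$$
T_2D_{12}+T_1D_{21}=Ns\,(T_2-T_1).
$$
The next step is the transport--entropy argument of Marton and of Bobkov
and G\"otze \cite{10}. The Gibbs variational principle, supplemented in
the quantum case by the Golden--Thompson inequality, gives
$$
D_{12}\ge\lambda\langle A\rangle_1-\ln\langle e^{\lambda A}\rangle_2
\ge N\left(\lambda\,\Delta\nu-\gamma_2w^2\lambda^2/8\right).
$$
The best $\lambda$ yields $D_{12}\ge2N(\Delta\nu)^2/(\gamma_2w^2)$. The
same argument applies to $D_{21}$, and (\ref{col}) follows.

For independent molecules one can take $\gamma_j=1$. This is Hoeffding's
lemma \cite{11}: $\ln\langle e^{\lambda Y}\rangle\le\lambda^2w^2/8$ for a
centered variable $Y$ of range $w$. The constant in (\ref{col}) is then
the best possible. Two--level molecules whose upper population rises from
$(1-\delta)/2$ to $(1+\delta)/2$ have $|\Delta\nu|=w\delta$ and
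$D_{12}=D_{21}=N[2\delta^2+O(\delta^4)]$.

For interacting classical molecules $\gamma$ can be estimated by a
standard argument (cf.\ \cite{12}). Let each molecule have finitely many
states, and let its state determine $\nu_i$. Let $M_{ij}$ be the largest
change, in total variation, of the conditional distribution of molecule
$i$ when only molecule $j$ is altered. Suppose that the row and column
sums of $M$ are at most $\alpha<1$, and put $G=\sum_{k\ge0}M^k$. Fix the
states of the molecules one after another. By Dobrushin's comparison
theorem \cite{13}, the choice made for $j$ changes the conditional
distribution of $i$ by at most $G_{ij}$. The corresponding increment of
the conditional mean of $A$ thus has range at most
$w\sum_iG_{ij}\le w/(1-\alpha)$. Hoeffding's lemma, applied to each
increment, gives (\ref{gam}) with $\gamma=(1-\alpha)^{-2}$.

\section{Discussion}

The inequalities above are exact. Their application to $Cr(AA)_3$ assumes
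that each anomalous component $\delta C=Rc$ of Ref.~\cite{1} is the heat
capacity of a subsystem of the kind described. Further assumptions are
stated where they enter. Molar heat capacities and entropies are given in
J~mol$^{-1}$K$^{-1}$, with $R=8.3145$.

The peaks at 30~K and 60~K have entropies $\simeq0.07$ and $1.20\pm0.05$.
Their heights are 0.9\% and 3.2\% of the regular heat capacity \cite{1},
which is not tabulated there. I assume that it is at least 40 at 30~K and
at least 100 at 60~K. These are about 4\% and 9\% of the classical value
for a molecule of 43 atoms.

For the 30~K peak, $Rh=0.36$. Take $r=1/4$, which is the range $24-40$~K.
At $z=8$, that is $n=1478$, (\ref{peaks}) demands an entropy of $0.080$.
This exceeds the reported value, so $n>1400$.

For the 60~K peak, $Rh=3.2$. Take $r=0.4$, which is the range $43-100$~K.
At $z=4$, that is $n=41.6$, (\ref{peaks}) demands $1.26$, whereas at most
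$1.25$ is available. So $n>41$. Methyl groups confined to independent
molecules cannot give this peak, whatever their potentials and their
coupling inside the molecule. This supports the collective origin proposed
in \cite{1}, although it does not prove long range order.

The diffuse anomaly has entropy $1.5\pm0.25$ between $T_1=110$~K and
$T_2=240$~K. The quoted error corresponds to a uniform displacement of the
baseline by $0.25/\ln(240/110)=0.32$. I therefore interpret the reported
range as meaning that this component does not exceed $0.32$ at $78-110$~K
and at $240-300$~K. Thus $b_1=b_2=b=0.32/R=0.038487$. The height of 0.3\%
also quoted in \cite{1} is not used. It would agree with the entropy only
for a regular heat capacity above 530, which seems too large. If the
anomaly and its error are both scaled down, the bound below increases.

With energies in kelvins, (\ref{d}) and (\ref{main}) become
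$$
q=130\,b\,\frac{\sinh d}{d},\qquad
n_0(d)=\frac{52800\cosh d-69700}{16900\,b}\left(\frac{d}{\sinh d}\right)^2 .
$$
Where $n_0>0$ its logarithm is concave, because with $\eta=697/528>1$ its
second derivative is
$$
\frac{1-\eta\cosh d}{(\cosh d-\eta)^2}-\frac2{d^2}+\frac2{\sinh^2d}<0 .
$$
The minimum of $n_0$ on such an interval is therefore at an end.

Since $q\ge T_1s\ge16.53$~K, one has $d>2.9$. The values needed are
$n_0(2.9)=64.8$ and $n_0(4)=45.32$. Suppose that $n<n_0(4)$. Then
(\ref{main}) forces $d>4$, that is $q>q_4=34.135$~K. The function $J$
increases with $q$ and decreases with $n$, so $s>J(q_4,n_0(4))$. The last
quantity is the entropy per molecule of the extremal two--level system
with $d=4$. For that system $\cosh\theta_1/\cosh\theta_2=T_2/T_1$, and
$$
m=812.3~{\rm K},\quad\theta_1=-2.406,\quad\theta_2=1.594,\quad
1/\beta_*=163.2~{\rm K}.
$$
Equation (\ref{S}) gives $S=9.60$. The molar entropy would thus exceed
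$9.60R/45.32=1.76$, which is above the upper limit $1.75$. Consequently
\begin{equation}
n>45.3 .
\label{res}
\end{equation}
One such two--level unit for every 46 molecules gives an entropy of $1.74$
and $\delta C=0.315$ at both ends, decreasing outside. So 46 is exactly the
least whole number of molecules per unit allowed by these inputs. This
example establishes sharpness and is not a fit to the measured curve.

The bound (\ref{res}) excludes independent fragments, independent molecules
on the six crystallographic sites, and even independent cells of the
superstructure. It does not by itself exclude rare defects. Identical
defects would, however, each have to gain an entropy $ns>6.8$. This is
more than the $9\ln2=6.24$ supplied by two orientations of every methyl
group and chelate ring of one molecule.

The exclusion survives a doubling of the baseline error. With $Rb=0.64$,
the inequalities $T_1s\le q\le T_2s$ give $1.82<d<3.6$. The end values of
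$n_0$ are $27.5$ and $26.7$, both above 24. The argument would fail if the
baseline concealed wings comparable with the mean height of the anomaly,
which is about $1.9$.

Finally, the band near 18100~cm$^{-1}$ moves by 600~cm$^{-1}$ between
300~K and 78~K \cite{1}. I assume that its centroid follows its maximum,
and that the optical layer behaves like the calorimetric sample. The
entropy of the diffuse anomaly over this range is at most
$$
1.75+0.32\left(\ln\frac{110}{78}+\ln\frac{300}{240}\right)<1.94 .
$$
For independent molecules (\ref{col}) gives $|\Delta\nu|<0.262\,w$. The
observed shift then requires $w>2290$~cm$^{-1}$. This is one eighth of the
transition energy, which is not a small perturbation of the crystal field.

For interacting molecules put $\gamma_1=\infty$, so that nothing is assumed
about correlations or ordering below room temperature. Then (\ref{col})
requires
\begin{equation}
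w>2040\,(1-\alpha)~{\rm cm}^{-1},
\end{equation}
where $\alpha$ refers to 300~K. Fragments with $w\le1000$~cm$^{-1}$ can
therefore give the whole shift only if $\alpha>1/2$ even at room
temperature. Such coupling would be in qualitative accord with the
disorder streaks seen at 290~K \cite{3}. In the 46--molecule example, 95\%
of the units switch between 110~K and 240~K, and $w\simeq630$~cm$^{-1}$
suffices. It also remains possible that much of the shift comes from the
vibrations counted in the regular heat capacity, and not from the anomaly.

\section{Conclusion}

The heat of an anomaly, together with its end values or its height, sets a
sharp lower limit on its cooperativity for any energy spectrum. Its entropy
sets an upper limit on the accompanying shift of an absorption band. The
conclusions for $Cr(AA)_3$ depend on the assumptions about the data stated
in Section~3.

The anomaly at 30~K, left uninterpreted in \cite{1}, requires more than
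1400 molecules per independent unit.

The anomaly at 60~K requires more than 41, which excludes independent
methyl rotors.

The diffuse anomaly requires at least 46, nearly twice the content of the
low temperature unit cell. Fragments of independent molecules cannot
produce it. With its entropy they also cannot produce the band shift
through a weak perturbation of the crystal field.

The inequalities do not identify the coordinates which order. A useful next
experiment would follow the band centroid and the superstructure
reflections through $110-240$~K. A cooperative two--state origin predicts a
shift proportional to the anomalous enthalpy, while a vibrational shift
should continue above 240~K.

\begin{thebibliography}{99}

\bibitem{1} V.N.Naumov, G.I.Frolova, V.V.Nogteva, P.A.Stabnikov,
T.V.Basova, V.A.Nadolinny, Yu.G.Shvedenkov, I.K.Igumenov.
arXiv:cond-mat/0001084 (2000).

\bibitem{2} Low temperature thermochromism of chromium
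tris--acetylacetonate and the anomaly of specific heat. Journal article on
the same measurements, available at sibran.ru.

\bibitem{3} L.S.von Chrzanowski, M.Lutz, A.L.Spek. Acta Cryst.\ C {\bf 63}
(2007) m377.

\bibitem{4} P.L.Privalov, S.A.Potekhin. Methods Enzymol.\ {\bf 131} (1986) 4.

\bibitem{5} Y.Zhou, C.K.Hall, M.Karplus. Protein Sci.\ {\bf 8} (1999) 1064;
H.Kaya, H.S.Chan. Proteins {\bf 40} (2000) 637;
A.Bakk, R.Metzler. Chem.\ Phys.\ Lett.\ {\bf 398} (2004) 190.

\bibitem{6} D.Reeb, M.M.Wolf. arXiv:1304.0036, Corollary 10.

\bibitem{7} L.Berthier et al. Science {\bf 310} (2005) 1797; see also
G.E.Crooks. Phys.\ Rev.\ Lett.\ {\bf 99} (2007) 100602;
C.Cruz. arXiv:2612.03866.

\bibitem{8} K.Pearson. Phil.\ Trans.\ R.\ Soc.\ A {\bf 216} (1916) 429.

\bibitem{9} P.Harremo\"es, O.Johnson, I.Kontoyiannis. arXiv:1601.04255.

\bibitem{10} K.Marton. Ann.\ Probab.\ {\bf 24} (1996) 857;
S.G.Bobkov, F.G\"otze. J.\ Funct.\ Anal.\ {\bf 163} (1999) 1. For Gibbs
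states see also C.Rouz\'e, D.Stilck Fran\c{c}a. arXiv:2107.03333;
J.-R.Chazottes, P.Collet, F.Redig. arXiv:2603.17861.

\bibitem{11} W.Hoeffding. J.\ Amer.\ Statist.\ Assoc.\ {\bf 58} (1963) 13.

\bibitem{12} C.K\"ulske. Commun.\ Math.\ Phys.\ {\bf 239} (2003) 29.

\bibitem{13} H.-O.Georgii. Gibbs Measures and Phase Transitions.
de Gruyter, Berlin, 1988, Chapter 8.

\end{thebibliography}

\end{document}
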